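\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mg}{\mathsf{M}_g}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Where two canonical projective structures agree]{The locus where the Hodge theoretic and the Fuchsian projective structures agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Riemann surface of genus $g\geq 2$ carries a projective structure given by Hodge theory and another one given by uniformization. Biswas, Colombo, Frediani and Pirola showed that the locus $Z_g$ of curves on which the two agree is not the whole moduli space. We prove that $Z_g$ is finite for $g=2$ and $g=3$. For every $g$ we prove that $Z_g$ has real dimension at most $2g-4$, and that it meets each closed affine subvariety of the moduli space in a finite set. The same statements follow for the critical points of the determinant of the hyperbolic Laplacian. The proofs use a complexification of $Z_g$ in quasi-Fuchsian space, which behaves like a complete subvariety of a product of two moduli spaces.
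\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se1}

Let $C$ be a compact connected Riemann surface of genus $g\geq 2$. For each $x\in C$ there is a meromorphic $1$--form, unique up to scale, whose only pole is a double pole at $x$ and whose cohomology class has type $(0,1)$. These forms fit together into a meromorphic $2$--form $\widehat\eta$ on $C\times C$ \cite{CFG}, and $\widehat\eta$ determines a projective structure $\beta^\eta(C)$ on $C$ \cite{BCFP}. Let $\beta^u(C)$ be the projective structure given by the Fuchsian uniformization. This paper is about the real analytic subset
$$
Z_g\,:=\,\{C\in\mg\,\mid\,\beta^\eta(C)=\beta^u(C)\}
$$
of the moduli space $\mg$ of curves.

The first main theorem of Biswas, Colombo, Frediani and Pirola \cite[Theorem 1.1]{BCFP} says that $Z_g\neq\mg$. Hence $\dim_\R Z_g\leq 6g-7$. The connections on the Hodge line bundle that correspond to $\beta^u$ and $\beta^\eta$ were later identified in \cite{BFPT} and \cite{BGT}, and a third canonical structure was shown to differ from $\beta^\eta$ in \cite{BGV}, \cite{BV}. The set $Z_g$ is never empty. Indeed, both structures are invariant under $\operatorname{Aut}(C)$, and the curve $y^2=x^{2g+1}-1$ has no nonzero invariant quadratic differential. So the most that one can expect is that $Z_g$ is finite.

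Our first result holds in every genus (see Section \ref{se4}).

\begin{teo}\label{th1}
Let $g\geq 2$.
\begin{enumerate}
\item The set $Z_g$ is compact, and $\dim_\R Z_g\leq 2g-4$.
\item If $A\subset\mg$ is a closed subvariety which is affine, then $Z_g\cap A$ is finite. In particular, $Z_g$ contains only finitely many hyperelliptic curves.
\end{enumerate}
\end{teo}

Thus the codimension of $Z_g$ is at least $4g-2$. In low genus we obtain the optimal statement (see Section \ref{se5}).

\begin{teo}\label{th2}
For $g=2$ and for $g=3$, the equality $\beta^\eta(C)=\beta^u(C)$ holds for only finitely many curves $C$ of genus $g$.
\end{teo}

We expect $Z_g$ to be finite for all $g$, but we do not prove this for $g\geq4$; see Remark \ref{rem}.

These results have a spectral meaning. Let $\det'\Delta$ be the regularized determinant of the Laplacian of the hyperbolic metric. A formula of Zograf and Takhtadzhyan \cite[proof of Theorem 2]{ZT}, combined with Rauch's variational formula, says that $\beta^\eta-\beta^u$ is a nonzero constant multiple of the $(1,0)$--form $\partial\log\det'\Delta$ (see also \cite{EFW}, \cite{BGT}). The formula is used only for the next statement.

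\begin{cor}\label{cor}
The critical set of $\det'\Delta$ on the orbifold $\mg$ has real dimension at most $2g-4$. It is finite if $g=2$ or $g=3$.
\end{cor}

Wolpert proved that $-\log\det'\Delta$ is proper \cite{Wo3}. Surfaces uniformized by normal subgroups of triangle groups are critical points (see \cite[Proposition 7.1]{Ka}), and the analogous problem for the Bergman metric in genus two was explored numerically in \cite{KKK}. Estimates for the variation of $\det'\Delta$ that give a uniform lower bound for the systole at critical points appear in \cite[Appendix B.1]{ABCV}, so we do not claim the compactness of $Z_g$ as new. We know of no earlier finiteness theorem or comparable dimension bound.

The method is as follows. Let $\T$ be the Teichm\"uller space. Both $\beta^\eta$ and $\beta^u$ extend holomorphically from the diagonal to $\T\times\Tb$. This is the setting in which McMullen studied $\beta^u$ \cite{Mc} and Kim extended $\det'\Delta$ \cite{Ki}. We obtain a complex analytic set $W\subset\T\times\Tb$ which complexifies $Z_g$. The basic observation is that \emph{both} projections of $W$ avoid the thin part of $\T$. The image of $W$ in $\mg\times\mg$ need not be closed, but the limits of its translates obey the maximum principle as a complete subvariety would. Diaz's bound $g-2$ for complete subvarieties of $\mg$ can then be adapted to each factor, and this gives Theorem \ref{th1}.

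In genus three there are complete curves, so another idea is needed. A curve in a limit of $W$ would have to cross the hyperelliptic divisor repeatedly. The hyperelliptic involution acts as $-1$ on cohomology, a fact already exploited in \cite{BCFP}. Here it forces each crossing to give a symmetry of one and the same ending lamination, and we show that this is impossible.

Section \ref{se2} contains the two holomorphic extensions and the estimate in the thin part. Section \ref{se3} sets up $W$, its limits and the maximum principle. Theorem \ref{th1} is proved in Section \ref{se4}, and Theorem \ref{th2} in Section \ref{se5}.

\section{Projective structures attached to a pair of surfaces}\label{se2}

\subsection{Construction of $\beta^h$ and $\beta^q$}

Fix a closed oriented surface $\Sigma$ of genus $g$, with Teichm\"uller space $\T$ and mapping class group $\Mod$. For a complex space $V$, the conjugate space is denoted by $\overline V$.

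In a local coordinate $z$, a projective structure with chart $\phi$ is represented by the Schwarzian derivative $\{\phi,z\}$. The difference of two projective structures is then a holomorphic quadratic differential. We write $\|\cdot\|_\infty$ for its supremum norm in the metric of curvature $-1$. A symmetric bidifferential
$$
\Big(\frac{1}{(z_1-z_2)^2}+f(z_1,z_2)\Big)\,dz_1\,dz_2
$$
defines the projective structure represented by $6f(z,z)$. The structure $\beta^\eta$ arises in this way from $\widehat\eta$.

Choose a symplectic basis $\{a_j,b_j\}$ of $H_1(\Sigma,\mathbb Z)$. For $X\in\T$, let $\omega_1,\dots,\omega_g$ be the normalized holomorphic $1$--forms and $\Omega_X$ the period matrix. Let $B_X$ be the fundamental bidifferential, which has $a_j$--periods $0$ and $b_j$--periods $2\pi i\,\omega_j$ \cite{Fa}. For $X,Y\in\T$, put
\begin{equation}\label{eB}
B_{X,Y}(x,y)\,:=\,B_X(x,y)-2\pi i\sum_{j,k}\big((\Omega_X-\overline{\Omega}_Y)^{-1}\big)_{jk}\,\omega_j(x)\,\omega_k(y).
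\end{equation}
The vector of $b$--periods of $B_{X,Y}(x,\cdot)$ is $\overline\Omega_Y$ times its vector of $a$--periods. So $B_{X,Y}(x,\cdot)$ is the unique form with the prescribed double pole whose class lies in $H^{0,1}(Y)\subset H^1(\Sigma,\C)$. In particular, $B_{X,Y}$ is independent of the basis, and $B_{X,X}$ corresponds to $\widehat\eta$. Let $\beta^h(X,Y)$ be the projective structure on $X$ defined by $B_{X,Y}$.

Let $\beta^q(X,Y)$ be the projective structure on $X$ given by the quasi-Fuchsian group that uniformizes $X$ and the mirror image of $Y$. It depends holomorphically on $(X,Y)\in\T\times\Tb$, and the Kraus--Nehari inequality gives
\begin{equation}\label{eN}
\|\beta^q(X,Y)-\beta^u(X)\|_\infty\leq 3/2 .
\end{equation}
For fixed $X$, the map $Y\mapsto\beta^q(X,Y)$ is the Bers embedding, and its image is the Bers slice of $X$ (see \cite{Be}, \cite{Mc}).

\begin{lemma}\label{lem1}
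The maps $\beta^h$ and $\beta^q$ are holomorphic on $\T\times\Tb$ and equivariant for the diagonal action of $\Mod$. Moreover:
\begin{enumerate}
\item $\beta^h(X,X)=\beta^\eta(X)$ and $\beta^q(X,X)=\beta^u(X)$.
\item Both maps are bounded, uniformly in $Y$, when $X$ varies in a compact set.
\item If $X$ is hyperelliptic, then its hyperelliptic involution preserves $\beta^h(X,Y)$ for every $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Holomorphicity, equivariance and (1) are clear from the above. Since $\im(\Omega_X-\overline\Omega_Y)\geq\im\Omega_X$, we have $\|(\Omega_X-\overline\Omega_Y)^{-1}\|\leq\|(\im\Omega_X)^{-1}\|$. Together with \eqref{eB} and \eqref{eN}, this gives (2). The hyperelliptic involution acts as $-1$ on $H^1(\Sigma,\C)$. So it preserves $H^{0,1}(Y)$, and hence $B_{X,Y}$.
\end{proof}

\subsection{An estimate in a collar}

The point of the next proposition is its uniformity in $Y$. The proof is a version of the area inequality of Bergman and Schiffer \cite{BS}.

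\begin{prop}\label{collar}
Suppose that $X$ has a simple closed geodesic of length $\ell\leq 1$. Then for every $Y\in\T$,
$$
\|\beta^h(X,Y)-\beta^q(X,Y)\|_\infty\,\geq\,\frac{2\pi^2}{\ell^2}\,(1-0.99\,\ell)\,>\,0 .
$$
\end{prop}

\begin{proof}
Near the geodesic there is a coordinate $\zeta=s+it$, with $t\in\R/2\pi\mathbb Z$, in which the hyperbolic metric is $\frac{\ell}{2\pi}|d\zeta|/\cos(\frac{\ell s}{2\pi})$. By the collar theorem \cite[Theorem 4.1.1]{Bu}, the cylinder
$$
|s|<\frac{2\pi}{\ell}\arctan\frac{1}{\sinh(\ell/2)}
$$
embeds in $X$. As $\ell\leq1$, it contains the closed cylinder $A=\{|s|\leq r\}$ with $r=6.8/\ell$.

The function $\exp(-i\ell\zeta/2\pi)$ is a chart for $\beta^u(X)$, with Schwarzian $\ell^2/8\pi^2$. By \eqref{eN}, the value of $\beta^q(X,Y)$ at $\zeta=0$ therefore has modulus at most $\ell^2/2\pi^2\leq 0.051\,\ell$.

Let $\mu$ be the form $B_{X,Y}(0,\cdot)$, normalized to have polar part $\zeta^{-2}d\zeta$. Put $F=-\frac12\coth(\zeta/2)$, so that $F'=\zeta^{-2}-\frac1{12}+O(\zeta^2)$. On $A$ we have $\mu=(F'+b)\,d\zeta$ with $b$ holomorphic. The value of $\beta^h(X,Y)$ at $\zeta=0$ is $-\frac12+6b(0)$. To estimate $b(0)$, set
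$$
v=\frac{\zeta+\overline\zeta}{4r}+\sum_{n\geq1}\frac{\sinh n\overline\zeta+e^{-2nr}\sinh n\zeta}{\sinh 2nr},
\qquad
k=\frac1{4r}+\sum_{n\geq1}\frac{n\cosh n\zeta}{\sinh 2nr}.
$$
Then $v$ is harmonic near $A$, and $\partial v/\partial\overline\zeta=\overline k$. For $s>0$ we have $F=-\frac12-\sum_{n\geq1}e^{-n\zeta}$, so $F+v=0$ on $s=r$. The same holds on $s=-r$, because $F+v$ is odd.

Extend $u=F+v$ by zero outside $A$. The form $\nu=\mu-du$ is bounded and closed, and it has the same periods as $\mu$. It is of type $(1,0)$ outside $A$, while on $A$
$$
\nu=\Big(b-\frac{\partial v}{\partial\zeta}\Big)d\zeta-\overline k\,d\overline\zeta .
$$
Since $[\nu]\in H^{0,1}(Y)$, we have $i\int_X\nu\wedge\overline\nu\leq0$. Consequently
$$
\|b-\partial v/\partial\zeta\|_{L^2(A)}\,\leq\,\|k\|_{L^2(A)} .
$$
Testing on the functions $e^{n\zeta}$, $n\in\mathbb Z$, shows that $\int_A f\,\overline k\,ds\,dt=\pi f(0)$ for every $f$ holomorphic on $A$. Hence $\|k\|^2_{L^2(A)}=\pi k(0)$, and the Cauchy--Schwarz inequality gives $|b(0)-\frac{\partial v}{\partial\zeta}(0)|\leq k(0)$. Therefore
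$$
6|b(0)|\,\leq\,6\Big(k(0)+\frac{\partial v}{\partial\zeta}(0)\Big)\,=\,\frac3r+12\sum_{n\geq1}\frac{n}{e^{2nr}-1}\,\leq\,0.442\,\ell .
$$
So the value of $\beta^h-\beta^q$ at $\zeta=0$ has modulus at least $\frac12-0.495\,\ell$. Multiplying by $(2\pi/\ell)^2$ gives the result.
\end{proof}

Taking $Y=X$, we see that every curve in $Z_g$ has systole greater than $1$. By Mumford's compactness criterion, $Z_g$ is compact.

\section{The complexified locus}\label{se3}

Let $\Gamma\subset\Mod$ be the level three subgroup, and put $M=\T/\Gamma$. This is a smooth variety, finite over $\mg$, and it carries a universal curve. Varieties are reduced but may be reducible. For a variety $P$ over $M$, write $\widetilde P=P\times_M\T$.

\subsection{The set $W$ and its limits}

Define
$$
W:=\{(X,Y)\in\T\times\Tb\,\mid\,\beta^h(X,Y)=\beta^q(X,Y),\ \ \beta^h(Y,X)=\beta^q(Y,X)\}.
$$
The first equation is holomorphic and the second is antiholomorphic, so $W$ is a closed complex analytic subset.

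\begin{lemma}\label{real}
Let $A\subset M$ be a closed subvariety, and let $Z\subset M$ be the preimage of $Z_g$. Then
$$
\dim_\R(Z\cap A)\,\leq\,\dim_\C\big(W\cap(\widetilde A\times\widetilde A)\big).
$$
\end{lemma}

\begin{proof}
Let $\gamma$ be a germ of real analytic immersion of $\R^d$ into $\T$ whose image lies over $Z\cap A$. Extend $\gamma$ holomorphically. The map $t\mapsto(\gamma(t),\gamma(\overline t))$ into $\T\times\Tb$ is holomorphic. It is an immersion at real points, because the diagonal is totally real. Its image lies in $W\cap(\widetilde A\times\widetilde A)$ for real $t$, and hence for all $t$.
\end{proof}

The group $G=\Gamma\times\Gamma$ acts on $\T\times\Tb$, but only its diagonal is known to preserve $W$. We therefore consider all translates of the equations. For $c\in\Gamma$, put
$$
\Theta_c(X,Y):=\big(\beta^h(X,cY),\,\beta^q(X,cY),\,\beta^h(Y,c^{-1}X),\,\beta^q(Y,c^{-1}X)\big).
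$$
Let $\F$ be the closure of $\{\Theta_c\}_{c\in\Gamma}$ for locally uniform convergence. Let $\F_\infty\subset\F$ be the set of limits of sequences $\Theta_{c_n}$ with the $c_n$ pairwise distinct. By Lemma \ref{lem1}(2) and Montel's theorem, $\F$ and $\F_\infty$ are compact and metrizable. The natural action of $(a,b)\in G$ takes $\Theta_c$ to $\Theta_{acb^{-1}}$, so it preserves both families. So does the exchange of $X$ and $Y$, which replaces $c$ by $c^{-1}$.

For $\Theta=(h,q,h',q')\in\F$, consider the closed analytic set
$$
W(\Theta):=\{h=q,\ h'=q'\}\,\subset\,\T\times\Tb .
$$
We have $W(\Theta_1)=W$, and $W(\gamma\Theta)=\gamma W(\Theta)$ for $\gamma\in G$. The estimate of Proposition \ref{collar} passes to limits. So both coordinates of any point of $W(\Theta)$ have systole greater than $1$. Thus
\begin{equation}\label{thick}
\text{all the sets $W(\Theta)$ lie over one compact subset of $M\times M$.}
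\end{equation}

We shall use the upper semicontinuity of dimension in the following form.

\begin{lemma}\label{usc}
Let $f_n\to f$ be a locally uniformly convergent sequence of holomorphic maps from a complex space to $\C^m$. Suppose that $w_n\to w$, that $f_n(w_n)=0$, and that $\dim_{w_n}f_n^{-1}(0)\geq d$. Then $\dim_w f^{-1}(0)\geq d$.
\end{lemma}

\begin{proof}
We may assume that $d\geq1$ and that the space is closed in an open subset of $\C^N$. If the conclusion fails, there is a linear map $p:\C^N\to\C^{d-1}$ such that $w$ is isolated in $f^{-1}(0)\cap p^{-1}(p(w))$. Take a small sphere around $w$. For large $n$, the set $f_n^{-1}(0)\cap p^{-1}(p(w_n))$ misses this sphere and has positive dimension at $w_n$. This gives a compact analytic subset of positive dimension in a ball, which is impossible.
\end{proof}

\subsection{The maximum principle}\label{se3.2}

In this subsection $\mathcal E$ denotes either $\F$ or $\F_\infty$. For varieties $P$ and $Q$ proper over $M$, let $W(\Theta)_{P,Q}$ be the preimage of $W(\Theta)$ in $\widetilde P\times\overline{\widetilde Q}$. With the convention $\dim\emptyset=-1$, define
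$$
\delta(P,Q):=\max_{\Theta\in\mathcal E}\,\dim W(\Theta)_{P,Q},
\qquad
\delta_0(Q):=\max\Big(0,\ \max_{x\in M}\delta(\{x\},Q)\Big).
$$
The following properties are immediate.
\begin{itemize}
\item $\delta(P,Q)=\delta(Q,P)$, and $\delta_0(Q)=0$ if $Q$ is a point.
\item $\delta(P_1\cup P_2,Q)=\max(\delta(P_1,Q),\delta(P_2,Q))$.
\item For a proper morphism $P'\to P$ over $M$, we have $\delta(P',Q)\geq\delta(P,Q)$ if it is surjective, and $\delta(P',Q)\leq\delta(P,Q)$ if it is finite.
\end{itemize}

\begin{prop}\label{cut}
Let $D\subset P$ be a closed subvariety which is locally the zero set of one function. Suppose that there is a holomorphic map $f:P\setminus D\to\C^n$ with finite fibers. Then
$$
\delta(P,Q)\,\leq\,\max\big(\delta(D,Q)+1,\ \delta_0(Q)\big).
$$
\end{prop}

\begin{proof}
Put $d=\delta(P,Q)$, and assume that $d>\delta(D,Q)+1$. In particular $d\geq1$. Let $K\subset P\times Q$ be the image of the set of points at which some $W(\Theta)_{P,Q}$, with $\Theta\in\mathcal E$, has dimension $d$.

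The set $K$ is compact. Indeed, take a sequence of such pairs $(\Theta_n,w_n)$. By \eqref{thick} and properness, we can translate them by $G$ so that the $w_n$ stay in a compact set. Then we pass to a convergent subsequence and apply Lemma \ref{usc}.

If $K$ met $D\times Q$, we would have $\delta(D,Q)\geq d-1$, because one equation lowers the local dimension by at most one. So $|f|^2$ is defined on $K$, and it attains a maximum there. Over a maximum point there is an irreducible $d$--dimensional germ $V$ in some $W(\Theta)_{P,Q}$. All points of $V$ map to $K$, so $f$ is constant on $V$ by the maximum principle. Hence the projection of $V$ to $P$ is constant, and $d\leq\delta_0(Q)$.
\end{proof}

\section{The dimension of $Z_g$}\label{se4}

In this section $\mathcal E=\F$. We apply Proposition \ref{cut} to the flag used by Diaz \cite{Di}, in the form given to it by Looijenga \cite{Lo}. The algebraic geometry below is theirs. We include the proofs, because we need each step of the flag to be cut out by a single equation.

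\subsection{Functions with one pole}

Let $E$ be the variety of triples $(C,p,\Lambda)$, where $C\in M$, $p\in C$, and $\Lambda\subset H^0(C,\mathcal O_C(gp))$ is a two-dimensional subspace containing the constants. It is closed in a Grassmann bundle over the universal curve, so it is proper over $M$. It surjects onto $M$, because every curve has a Weierstrass point. Let $E_n\subset E$ be the closed subvariety where the functions in $\Lambda$ have a pole of order at most $n$. Then $E_1=\emptyset$ and $E_g=E$.

Let $R\to E$ be the $\mathbb P^1$--bundle whose points are the $(C,p,\Lambda,[f])$ with $0\neq f\in\Lambda$. We identify $E$ with the section of $R$ on which $f$ is constant. Let $R_k$ be the closure in $R$ of the set of points of $R\setminus E$ at which $f$ has at most $k$ distinct zeros. This last set is closed in $R\setminus E$, since the zeros of $f$ are the points other than $p$ of the effective divisor $gp+\operatorname{div}f$. Note that $R_0=\emptyset$.

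\begin{lemma}\label{flag}
For $1\leq k\leq g$ the following hold.
\begin{enumerate}
\item The image of $R_{k-1}$ in $E$ contains $E_k$.
\item $R_k\cap E\subset E_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\in\Lambda$ be nonconstant, with a pole of order $n\leq k$. The form $d\varphi$ has $2g-1+n>0$ zeros. Subtracting a critical value from $\varphi$ gives a function with at most $n-1$ distinct zeros. This proves (1).

A point $(C,p,\Lambda)$ of $R_k\cap E$ is a limit of points with $f_j=1+\epsilon_j\varphi_j$. Here $f_j$ has at most $k$ distinct zeros, $0\neq\epsilon_j\to0$, and $\varphi_j$ converges to a nonconstant $\varphi\in\Lambda$. The form
$$
\epsilon_j^{-1}\,df_j/f_j\,=\,d\varphi_j/(1+\epsilon_j\varphi_j)
$$
has at most $k+1$ poles. They are simple and they tend to $p$. So, in a local coordinate $z$ of the family centered at the marked point, there are monic polynomials $\pi_j\to z^{k+1}$ whose products with these forms are holomorphic on a fixed disc. The products converge to $z^{k+1}d\varphi$ on the boundary circle. Hence $z^{k+1}d\varphi$ is holomorphic, and $\varphi$ has a pole of order at most $k$.
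\end{proof}

\begin{prop}\label{diaz}
For every $Q$ proper over $M$, we have $\delta(M,Q)\leq g-2+\delta_0(Q)$.
\end{prop}

\begin{proof}
Lemma \ref{flag}(1) gives
\begin{equation}\label{eER}
\delta(E_k,Q)\,\leq\,\delta(R_{k-1},Q).
\end{equation}
We claim that for $1\leq k\leq g-1$,
\begin{equation}\label{estep}
\delta(R_k,Q)\,\leq\,\max\big(\delta(R_{k-1},Q)+1,\ \delta_0(Q)\big).
\end{equation}

Fix positive integers $n_1,\dots,n_k$ with sum $n\leq g$. Let $P^\circ$ be the variety of tuples $(C,p,\Lambda,[f],q_1,\dots,q_k)$ such that $p,q_1,\dots,q_k$ are distinct points of $C$ and $\operatorname{div}f=\sum n_iq_i-np$. Let $P$ be its closure in the fiber product of $R$ with $k$ copies of the universal curve. On $P$ we have
$$
gp+\operatorname{div}f\,=\,\sum n_iq_i+(g-n)p,
$$
so $P\to R_k$ is finite. As the $n_i$ vary, the images of the finitely many varieties $P$, together with $R_{k-1}$, cover $R_k$.

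The complement $D=P\setminus P^\circ$ is the locus where two of the points $p,q_1,\dots,q_k$ coincide. It is locally defined by one equation. By Lemma \ref{flag}(2) it maps finitely into $R_{k-1}\cup E_k$. So $\delta(D,Q)\leq\delta(R_{k-1},Q)$ by \eqref{eER}.

On $P^\circ$, the form $df/f$ has exactly $m=2g-1+k$ zeros, counted with multiplicity, and $f$ takes values in $\C^*$ at these zeros. Let $s_1,\dots,s_m$ be the elementary symmetric functions of these $m$ values. The functions $s_j^m/s_m^j$ do not change when $f$ is rescaled, and they are holomorphic on $P^\circ$. Once $f$ is scaled so that $s_m=1$, they leave finitely many possibilities for the branch locus of $f:C\to\mathbb P^1$. There are only finitely many covers of given degree and branch locus. So these functions define a map $P^\circ\to\C^m$ with finite fibers, and Proposition \ref{cut} gives \eqref{estep}.

Since $\delta(R_0,Q)=-1$, induction gives $\delta(R_k,Q)\leq k-1+\delta_0(Q)$. Finally, $\delta(M,Q)\leq\delta(E_g,Q)\leq\delta(R_{g-1},Q)$.
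\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Compactness was shown at the end of Section \ref{se2}. Apply Proposition \ref{diaz} with $Q$ a point. By the symmetry of $\delta$, this gives $\delta_0(M)\leq g-2$. Applying it again with $Q=M$, we get
$$
\dim_\C W\,\leq\,\delta(M,M)\,\leq\,2g-4 .
$$
Now (1) follows from Lemma \ref{real}.

For (2), replace $A$ by its preimage in $M$, which is again closed and affine. Proposition \ref{cut} with $D=\emptyset$ gives $\delta(A,Q)\leq\delta_0(Q)$ for every $Q$. Taking $Q$ to be a point gives $\delta_0(A)=0$, and taking $Q=A$ then gives $\delta(A,A)\leq0$. By Lemma \ref{real}, the compact real analytic set $Z\cap A$ has no component of positive dimension, so it is finite. The hyperelliptic locus is closed in $\mg$, and it is affine, being a finite quotient of the moduli space of $2g+2$ distinct ordered points on a line. \qed

\section{Finiteness in genus two and three}\label{se5}

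The case $g=2$ of Theorem \ref{th2} is contained in Theorem \ref{th1}. From now on $g=3$, and $\delta$ and $\delta_0$ are taken with respect to $\mathcal E=\F_\infty$.

Let $H\subset M$ be the hyperelliptic locus. It is an affine divisor. Its complement is also affine, being finite over the moduli space of smooth plane quartics. The preimage of $H$ in $\T$ is the union of the fixed loci of the hyperelliptic involutions $\iota\in\Mod$, and each of these loci is a smooth hypersurface.

\subsection{Passing to the boundary}

\begin{lemma}\label{infty}
If $\dim W\geq1$, then $\dim W(\Theta)\geq1$ for some $\Theta\in\F_\infty$.
\end{lemma}

\begin{proof}
Let $W'$ be the set of nonisolated points of $W$. It is closed and invariant under the diagonal action of $\Gamma$. The function
$$
\log|\det(\Omega_X-\overline\Omega_Y)|^2-\log\det\im\Omega_X-\log\det\im\Omega_Y
$$
is invariant under this action. Its first term is pluriharmonic on $\T\times\Tb$, and $-\log\det\im\Omega$ is strictly plurisubharmonic on the Siegel space. If the function had a maximum on $W'$, then $\Omega_X$ and $\Omega_Y$ would be constant along a germ of curve in $W'$. This contradicts the Torelli theorem. Hence $W'/\Gamma$ is not compact.

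By \eqref{thick}, there are then points $(X_n,c_nY_n)\in W'$ with $(X_n,Y_n)$ convergent and the $c_n\in\Gamma$ pairwise distinct. The set $W(\Theta_{c_n})$ has positive dimension at $(X_n,Y_n)$. Pass to a subsequence along which $\Theta_{c_n}$ converges, and apply Lemma \ref{usc}.
\end{proof}

We recall some facts on Kleinian groups, due to Bers, Maskit, Thurston and Bonahon (see \cite{Be}, \cite{Ma}, \cite{Bo} and \cite[\S 2]{Mi}). The holonomy of a boundary point of a Bers slice is discrete and faithful. The simple closed curves on $\Sigma$ with parabolic holonomy form a multicurve, possibly empty. If it is empty, then the hyperbolic $3$--manifold has exactly one degenerate end. The ending lamination of this end is minimal and filling, and it supports a transverse measure. The multicurve and the ending lamination are unchanged by quasiconformal conjugation, and they are natural under $\Mod$.

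Let $\Theta=(h,q,h',q')\in\F_\infty$. Then $q(X,Y)=\lim\beta^q(X,c_nY)$, where $c_nY$ leaves every compact set. So $q(X,Y)$ lies on the boundary of the Bers slice of $X$. The quasi-Fuchsian groups of $(X,c_nY)$ and $(X',c_nY')$ are conjugate by quasiconformal maps with dilatation bounded independently of $n$. Hence the holonomies of $q(X,Y)$ and $q(X',Y')$ are quasiconformally conjugate. Thus $\Theta$ has a well defined parabolic multicurve $\sigma(\Theta)$. If $\sigma(\Theta)=\emptyset$, it has a well defined ending lamination $\lambda(\Theta)$.

\begin{lemma}\label{one}
Let $\Theta\in\F_\infty$ satisfy $\sigma(\Theta)=\emptyset$. Then at most one hyperelliptic involution $\iota\in\Mod$ fixes the first coordinate of some point of $W(\Theta)$.
\end{lemma}

\begin{proof}
Suppose that $\iota X=X$ and $(X,Y)\in W(\Theta)$. By Lemma \ref{lem1}(3) and passage to the limit, $\iota$ preserves $h(X,Y)$, which equals $q(X,Y)$. So $\iota$ preserves $\lambda=\lambda(\Theta)$.

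Suppose that $\iota\neq\iota'$ are two such involutions. Then $\psi=\iota\iota'$ is a nontrivial element of the Torelli group, so it has infinite order \cite{FM}. By Brouwer's theorem there is a measured lamination $\mu$ with support $\lambda$ such that $\psi\mu=t\mu$ for some $t>0$.

Assume that $\psi$ preserves a nonempty multicurve $\alpha$. The intersection number of $\alpha$ and $\mu$ is positive, so $t=1$. Then $\psi$ preserves the sum of the length functions of $\alpha$ and $\mu$. This sum is proper on $\T$, because $\alpha$ and $\mu$ together fill $\Sigma$ \cite{Ke}. This is impossible for an element of infinite order.

Hence $\psi$ is pseudo-Anosov, and $\lambda$ is its stable or its unstable lamination. But $\iota\psi\iota^{-1}=\psi^{-1}$, so $\iota$ interchanges these two laminations. This contradicts $\iota\lambda=\lambda$.
\end{proof}

The Weil--Petersson metric on $\T$ is K\"ahler and has negative sectional curvature. Any two points are joined by a unique geodesic, which depends smoothly on them \cite{Wo1}, \cite{Wo2}. Let $d_{wp}$ be the associated distance.

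\begin{lemma}\label{wp}
For $\phi\in\Mod$, the function $v_\phi(X)=d_{wp}(X,\phi X)^2$ is strictly plurisubharmonic on the set where it is positive.
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to\T$ be the geodesic from $X$ to $\phi X\neq X$, and let $\xi\neq0$ be a real tangent vector at $X$. The Hessian of $v_\phi$ on $\xi$ equals
$$
2\int_0^1\big(|J'|^2-\langle R(J,\dot\gamma)\dot\gamma,J\rangle\big),
$$
where $J$ is the Jacobi field along $\gamma$ with end values $\xi$ and $\phi_*\xi$. This is nonnegative, and it is positive unless $\xi\in\R\dot\gamma(0)$. The metric being K\"ahler, the Levi form is a positive multiple of the sum of the Hessians on $\xi$ and $i\xi$. These two vectors cannot both lie in $\R\dot\gamma(0)$.
\end{proof}

\subsection{A minimal family of curves}

The next proposition removes the loss of $g-2=1$ in Proposition \ref{diaz}.

\begin{prop}\label{key}
Let $Q$ be either $M$ or a point of $M$. If $\delta_0(Q)=0$, then $\delta(M,Q)\leq0$.
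\end{prop}

\begin{proof}
Put $N=\T\times\overline{\widetilde Q}$, which is a complex manifold, and $V(\Theta)=W(\Theta)\cap N$ for $\Theta\in\F_\infty$. The hypothesis says that
\begin{equation}\label{nc}
\text{$X$ is nonconstant on every germ of curve in every $V(\Theta)$.}
\end{equation}
Proposition \ref{cut} gives first $\delta(H,Q)\leq0$ and then $\delta(M,Q)\leq1$. Assume that $\delta(M,Q)=1$.

Let $\cC$ be the set of pairs $(\Theta,S)$, where $\Theta\in\F_\infty$ and $S$ is a nonempty union of one-dimensional irreducible components of $V(\Theta)$. The closed subsets of $N$ form a compact metrizable space under local Hausdorff convergence, and we use this topology for $S$. The group $G$ acts on $\cC$. Let $I(S)$ be the set of hyperelliptic involutions which fix the first coordinate of some point of $S$.

\medskip\noindent
\textbf{Step 1.} \emph{If $(\Theta_n,S_n)\in\cC$ converges to $(\Theta,S)$ and $S\neq\emptyset$, then $(\Theta,S)\in\cC$. For each $\iota$, the condition $\iota\in I(S)$ is open in $\cC$.}

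Clearly $S\subset V(\Theta)$. Let $w\in S$. Since $\dim V(\Theta)\leq1$, there are arbitrarily small coordinate neighborhoods $\Delta\times B$ of $w$, with $\Delta$ a disc and $B$ a ball, such that $V(\Theta)$ misses $\overline\Delta\times\partial B$. If $V(\Theta)$ is a smooth curve at $w$, we can also arrange that it is a graph over $\Delta$.

For large $n$, the curve $S_n\cap(\Delta\times B)$ is nonempty and proper over $\Delta$, so it surjects onto $\Delta$. The same is then true of $S\cap(\Delta\times B)$. Thus $S$ has no isolated points, and its intersection with the smooth locus of $V(\Theta)$ is open and closed in that locus. So $S$ is a union of one-dimensional components.

Now suppose that $\iota$ fixes the first coordinate of $w\in S$. Let $x$ be a local equation of the fixed locus of $\iota$, viewed as a function on $N$. Since $\delta(H,Q)\leq0$, there is a small ball $B'$ around $w$ such that $x$ has no zero on $V(\Theta)\cap\partial B'$. So $1/x$ is bounded on $S_n\cap\partial B'$, uniformly for large $n$. If $x$ had no zero on $S_n\cap B'$ for infinitely many $n$, the same bound would hold on $S_n\cap B'$ for these $n$. This is false, because $S_n$ contains points tending to $w$. Hence $\iota\in I(S_n)$ for all large $n$.

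\medskip\noindent
\textbf{Step 2.} \emph{Choice of a minimal set.}

By \eqref{thick}, there is a compact set $K_0\subset N$ whose $G$--translates cover every $V(\Theta)$. By Step 1, the space $\cC$ is locally compact, and
$$
\cC_0=\{(\Theta,S)\in\cC\,\mid\,S\cap K_0\neq\emptyset\}
$$
is compact. Every $G$--orbit in $\cC$ meets $\cC_0$. By Zorn's lemma there is a minimal nonempty closed $G$--invariant subset $\cM\subset\cC$. It is locally compact, hence a Baire space.

Let $U\subset\cM$ be nonempty and open. By minimality its translates cover $\cM$, so finitely many of them cover $\cM\cap\cC_0$. Consequently there is a compact set $K_U\subset N$ with the following property:
\begin{equation}\label{rec}
\begin{gathered}
\text{for all $(\Theta,S)\in\cM$ and $w\in S$, there is $\gamma\in G$}\\
\text{such that $\gamma(\Theta,S)\in U$ and $\gamma w\in K_U$.}
\end{gathered}
\end{equation}

\medskip\noindent
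\textbf{Step 3.} \emph{Let $(\Theta,S)\in\cM$, let $\phi\in\Mod$, and let $U\subset\cM$ be nonempty and open. Suppose that $a$ commutes with $\phi$ whenever $(a,b)\in G$ takes $(\Theta,S)$ into $U$. Then $\phi X=X$ for all $(X,Y)\in S$.}

View $v_\phi$ as a function on $N$ through the first coordinate. The elements $\gamma$ given by \eqref{rec} for our pair $(\Theta,S)$ preserve $v_\phi$. So $s=\sup_S v_\phi$ is finite. Choose $w_n\in S$ with $v_\phi(w_n)\to s$, and choose corresponding elements $\gamma_n$. Along a subsequence,
$$
\gamma_n(\Theta,S)\to(\Theta',S')\in\cC\qquad\text{and}\qquad\gamma_nw_n\to w'\in S'.
$$
Then $v_\phi\leq s$ on $S'$, and $v_\phi(w')=s$. If $s>0$, then Lemma \ref{wp} and the maximum principle force $X$ to be constant on a branch of $S'$ at $w'$. This contradicts \eqref{nc}. So $s=0$.

\medskip\noindent
\textbf{Step 4.} \emph{There is a pair $(\Theta,S)\in\cM$ with $\sigma(\Theta)=\emptyset$.}

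For a simple closed curve $\alpha$, let $\cM_\alpha\subset\cM$ be the set of pairs with $\alpha\in\sigma(\Theta)$. It is closed, being defined by the condition that the holonomy of $\alpha$ has squared trace $4$. There are countably many curves $\alpha$. By Baire's theorem we can choose $(\Theta,S)\in\cM$ outside the boundaries of all the $\cM_\alpha$.

Suppose that $\sigma=\sigma(\Theta)$ is not empty. Let $U$ be the interior of $\bigcap_{\alpha\in\sigma}\cM_\alpha$, which contains $(\Theta,S)$. If $(a,b)$ takes $(\Theta,S)$ into $U$, then $\sigma\subset a\sigma$, and so $\sigma=a\sigma$. Hence $a$ commutes with the product $\phi$ of the Dehn twists about the curves of $\sigma$. By Step 3, $\phi$ has a fixed point in $\T$. This is impossible, since $\phi$ has infinite order.

\medskip\noindent
\textbf{Step 5.} \emph{Conclusion.}

Take $(\Theta,S)$ as in Step 4. By Lemma \ref{one}, the set $I(S)$ has at most one element.

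Suppose that $I(S)=\{\iota\}$. Let $U\subset\cM$ be the set of pairs $(\Theta',S')$ with $\iota\in I(S')$, which is open by Step 1. If $(a,b)$ takes $(\Theta,S)$ into $U$, then $a\iota a^{-1}=\iota$. By Step 3, the whole curve $S$ lies over $H$. This contradicts $\delta(H,Q)\leq0$.

Suppose that $I(S)=\emptyset$. By Step 1 this condition is closed, and it is $G$--invariant, so it holds on all of $\cM$. Let $K\subset M$ be the set of images of the first coordinates of the points of the curves $S'$, for $(\Theta',S')\in\cM$. It is the image of the compact set
$$
\{(\Theta',S',w)\,\mid\,(\Theta',S')\in\cM,\ w\in S'\cap K_0\}.
$$
So $K$ is a compact subset of the affine variety $M\setminus H$. Embed this variety in $\C^n$, and take a point of $K$ of maximal norm. By the maximum principle, $X$ is constant on a branch of the corresponding curve $S'$. This contradicts \eqref{nc}.

Both cases are impossible, so $\delta(M,Q)\leq0$.
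\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Apply Proposition \ref{key} with $Q$ an arbitrary point of $M$. By the symmetry of $\delta$, we get $\delta_0(M)=0$. Applying it with $Q=M$ shows that $W(\Theta)$ is discrete for every $\Theta\in\F_\infty$. By Lemma \ref{infty}, the set $W$ is discrete. By Lemma \ref{real}, the compact real analytic set $Z_3$ has dimension zero, so it is finite. \qed

\begin{remark}\label{rem}
For $g\geq4$ the hyperelliptic locus is not a divisor, and a complete curve in $\mg$ need not meet it. The argument of this section then breaks down. In particular, we have not excluded that $Z_g$ contains a complete algebraic curve for some $g\geq4$.
\end{remark}

\end{document}
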